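\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathfrak D}
\newcommand{\HH}{\mathbb H}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathfrak e}

\begin{document}

\begin{center}
{\Large\bf Solutions of general gauged five-dimensional supergravity\\[1mm]
with more than a quarter of the supersymmetry}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how much supersymmetry can be preserved in $\mathcal N=1$, $d=5$ supergravity with arbitrary vector, tensor and hypermultiplets and an arbitrary gauge group. The number of local Killing spinors is $0$, $1$, $2$, $4$ or $8$, and each value occurs. We characterize all configurations with more than two, assuming no ansatz and no field equation. Apart from the maximally supersymmetric ones they form four families: configurations with vanishing momentum maps, $AdS_4$-sliced walls, first-order flows whose slices are four-dimensional Lie groups, and homogeneous fibrations over a surface carrying a vortex system. In the last three families all the equations of motion hold automatically and the massive tensor fields are not excited. The corresponding classification was previously available for Abelian Fayet--Iliopoulos gaugings without tensor or hypermultiplets.
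\end{abstract}

\section{Introduction}

The use of spinor bilinears to describe all the supersymmetric solutions of a supergravity theory goes back to Tod \cite{Tod}. In five dimensions it was applied first to the minimal theories \cite{GGHPR,GG}, then to Abelian vector multiplets \cite{GRGS}, and later to hypermultiplets and non-Abelian gauge groups \cite{BMO,BO}. Bellor\'{\i}n \cite{B} added tensor multiplets and so reached the general theory of Ref.~\cite{Berg}. His conditions express the existence of \emph{one} Killing spinor out of eight. They leave open which larger fractions are possible and which configurations attain them.

These two questions have been answered for Abelian vector multiplets with a Fayet--Iliopoulos gauging. There the Killing spinor equations (KSEs) are complex linear, so the number $N$ of Killing spinors is even. Grover, Gutowski and Sabra excluded $N=6$ \cite{preons}, and the solutions with $N=4$ were classified in Refs.~\cite{GS,GGS}. The case $N=8$ is understood in general \cite{GGHPR,LL}.

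Hypermultiplets destroy complex linearity, and odd values of $N$ become possible. In six dimensions Akyol and Papadopoulos \cite{AP} found that the hyperino equation can have exactly three solutions, and they left open whether such backgrounds exist. In five dimensions many half-supersymmetric solutions with hyperscalars have been obtained from particular ans\"atze. They include flat and curved walls \cite{CDKV,CDL,fake}, charged solutions \cite{CCZ,LLPV} and spindles \cite{AGRR}. To our knowledge no classification has been given.

In this paper we answer both questions in the general theory. We prove that $N=3,5,6,7$ do not occur, and we give necessary and sufficient conditions for $N\geq4$. Our statements are local. Quotients can have other numbers of global Killing spinors, as happens already in the minimal theory \cite{return}.

Three tools come from earlier work: the description of spinors by quaternions, used in this context in Ref.~\cite{AP}; the Lie derivative of one Killing spinor along the bilinear of another, used in Ref.~\cite{GS}; and the Killing Spinor Identities \cite{KSI}. What excludes $N=3$ is a comparison between the R-symmetry curvature that the spinors require and the one that the matter fields produce.

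Section 2 writes the KSEs in quaternionic form. Section 3 divides the configurations with $N\geq3$ into three cases and finds the possible values of $N$. Section 4 solves the one subcase that remains and ends with the full list. Section 5 gives examples and Section 6 our conclusions.

\section{$\mathcal N=1$, $d=5$ supergravity in quaternionic notation}

We use the theory of Ref.~\cite{Berg} with the normalizations and mostly minus signature of Ref.~\cite{B}. The bosonic fields are the metric, vectors $A^I$, two-forms $B^M$, very special scalars $\phi^x$ and hyperscalars $q$. We write $H^{\tilde I}=(F^I,B^M)$. A \emph{configuration} is any smooth choice of these fields. The very special geometry satisfies
\begin{equation}
h^{\tilde I}_x=-\sqrt3\,\partial_xh^{\tilde I},\qquad
h_{\tilde Ix}=\sqrt3\,\partial_xh_{\tilde I},\qquad
h^{\tilde I}h_{\tilde J}+h^{\tilde I}_xh^x_{\tilde J}=\delta^{\tilde I}_{\tilde J},
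\label{vs}
\end{equation}
and the indices $\tilde I$ are lowered with the positive metric $a_{\tilde I\tilde J}$. The gauging is described by Killing vectors $k_I^x$ and $k_I$ of the two scalar manifolds and by momentum maps $P_I$. The latter are Fayet--Iliopoulos terms if there are no hypermultiplets. We put $P_M=0$ and define
\begin{equation}
G=\tfrac1{\sqrt3}h_{\tilde I}H^{\tilde I},\quad H^x=h^x_{\tilde I}H^{\tilde I},\quad
p=\tfrac{g}{2\sqrt3}h^IP_I,\quad k=\sqrt3h^Ik_I,\quad k^x=\sqrt3h^Ik^x_I .
\end{equation}
One has $k^x=-2\sqrt3\,\Omega^{MN}h_Mh_N^x$, with $\Omega$ antisymmetric and invertible \cite{B}. By (\ref{vs}),
\begin{equation}
k^x=0\quad\Longleftrightarrow\quad h_M=0 .
\label{hM}
\end{equation}

Symplectic Majorana spinors form the real space $S=\HH^2$. With $e_0=1,e_1,e_2,e_3$ the quaternion units, we take $\gamma_0={\rm diag}(1,-1)$ and $\gamma_{s+1}=\left(\begin{smallmatrix}0&e_s\\-\bar e_s&0\end{smallmatrix}\right)$, acting on the left. R-symmetry triplets such as $p$ are imaginary quaternions acting on the right. Tangent vectors of the quaternionic manifold are rows in $\HH^{n_H}$, on which the complex structures act by left multiplication. The triplet $\J$ of K\"ahler forms is defined by $z\cdot\J(u,v)=(zu)\cdot v$ for imaginary $z$.

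We identify vectors with one-forms, and an $r$-form $F$ with the matrix $\frac1{r!}F_{\mu_1\ldots\mu_r}\gamma^{\mu_1\ldots\mu_r}$. Thus
\begin{equation}
XF=X\wedge F+i_XF,\qquad FX=(-1)^r(X\wedge F-i_XF).
\label{cliff}
\end{equation}
As matrices, three-forms and four-forms equal their dual two-forms and vectors, up to sign. Every element of $M_2(\HH)$ is uniquely the sum of a real scalar, a vector and a two-form. Put $\epsilon^*=\epsilon^\dagger\gamma_0$ and $C^*=\gamma_0C^\dagger\gamma_0$. Scalars and vectors are then self-adjoint and two-forms are anti-self-adjoint. Plain brackets are commutators, and $[\ ,\ ]_L$ is the Lie bracket of vector fields.

The KSEs of Ref.~\cite{B} read
\begin{align}
&\D_X\epsilon=T_X\epsilon-X\epsilon\,p,\qquad
T_X=\tfrac18(3GX-XG)=\tfrac14X\wedge G-\tfrac12i_XG,\label{grav}\\
&(\D\phi^x+gk^x-H^x)\,\epsilon=12\,\epsilon\,\partial^xp,\label{gaug}\\
&\gamma^\mu\epsilon\,\D_\mu q+g\,\epsilon\,k=0.\label{hyp}
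\end{align}
Here $\D\epsilon=\nabla\epsilon+\epsilon\,\mathcal B$, and $\mathcal B$ is the R-symmetry connection. It is the pull-back of the $SU(2)$ connection of the target, whose curvature is $-\frac14\J$, plus $\frac g2A^IP_I$. The momentum maps are equivariant and obey $\nabla P_I=\frac12\J(k_I,\cdot)$. Hence $\D p=dp+[p,\mathcal B]$ and $\F=d\mathcal B-\mathcal B\wedge\mathcal B$ are given by
\begin{align}
\D p&=\partial_xp\,\D\phi^x+\tfrac g{12}\J(k,\D q),\label{Dp}\\
\F(X,Y)&=3(Gp-H^x\partial_xp)(X,Y)-\tfrac14\J(\D_Xq,\D_Yq).\label{F}
\end{align}

A Killing spinor is determined by its value at one point. Let $\K\subset S$ be the real space of values of germs of Killing spinors, and let $N=\dim\K$. We work on the dense open set where $N$ and the ranks met below are locally constant, and we choose a local gauge whenever convenient.

\section{Configurations with more than two Killing spinors}

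\subsection{General results}

\subsubsection{The algebraic Killing spinor equations}

Assume $N\geq3$. If $\K$ spans $S$ over $\HH$, choose an $\HH$-basis $\epsilon_1,\epsilon_2\in\K$ and write spinors as $\epsilon_1x+\epsilon_2y$. Suppose that a matrix $C$ and an imaginary quaternion $z$ satisfy
\begin{equation}
C\epsilon=\epsilon z\qquad\text{for all }\epsilon\in\K ,
\label{Cz}
\end{equation}
as in (\ref{gaug}). Then $C={\rm diag}(z,z)$ in this basis, and $z$ commutes with the coordinates $x,y$ of every element of $\K$. These coordinates are not all real, because $N\geq3$. There are therefore three cases.
\begin{itemize}
\item \emph{Quaternionic case.} $\K$ lies in a line $\epsilon\HH$.
\item \emph{Complex case.} $\K$ spans $S$, and all the coordinates lie in one subfield $\mathbb R+\mathbb R\qi$, with $\qi^2=-1$. Then $\K$ lies in the four-dimensional space
\begin{equation}
\W=\{\epsilon:\ \Gamma\epsilon=\epsilon\,\qi\},\qquad\Gamma^2=-1,
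\end{equation}
where $\Gamma={\rm diag}(\qi,\qi)$ in our basis. The solutions of (\ref{Cz}) are the real multiples of $(\Gamma,\qi)$.
\item \emph{Rigid case.} $\K$ spans $S$, and (\ref{Cz}) forces $C=z=0$.
\end{itemize}

Now consider (\ref{hyp}). If $\beta_0$ is the matrix of any $\HH$-basis, then $\zeta\mapsto\beta_0^*\zeta\beta_0$ maps the self-adjoint matrices isomorphically onto the Hermitian ones. So (\ref{hyp}) is equivalent to
\begin{equation}
xu_++\sum_{s=0}^3e_s\,y\,u_s=0,\qquad yu_-+\sum_{s=0}^3\bar e_s\,x\,u_s=0,
\label{hyp2}
\end{equation}
where $u_\pm,u_s\in\HH^{n_H}$ are related to $gk,\D_\mu q$ by an invertible real linear map.

If $\epsilon_1,\epsilon_2\in\K$, these equations give $u_\pm=u_0=0$ and $\sum_{j=1}^3e_ju_j=0$. For imaginary $x$ one has $e_jx=-xe_j-2x_j$. The other elements of $\K$ therefore impose $\sum_jx_ju_j=\sum_jy_ju_j=0$. In the rigid case two of these relations are independent, and all the $u_j$ vanish. In the complex case take $e_1=\qi$. The conditions become $u_1=0$ and $u_2=\qi u_3$, so one row of $\HH^{n_H}$ remains free.

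We need an invariant form of the complex case. The matrix $\Gamma$ has zero real trace, so $\Gamma=a+b$ with $a$ a vector and $b$ a two-form. The equation $\Gamma^2=-1$ says that $a\wedge b=b\wedge b=0$ and $a^2+b^2=-1$. If $a\neq0$ were causal, $b$ would be a multiple of a plane containing it, and both $a^2$ and $b^2$ would be non-negative. Thus $a$ is spacelike, or $a=0$ and $b$ is a unit spacelike plane. In both situations
\begin{equation}
\Gamma=n(\mu+\ell),\quad a=\mu n,\quad b=n\wedge\ell,\qquad
n^2=-1,\quad n\cdot\ell=0,\quad\mu^2-\ell^2=1,
\end{equation}
with $\mu\geq0$. The general solution of (\ref{gaug}) and (\ref{hyp}) is then
\begin{equation}
\begin{gathered}
\partial^xp=W^x\qi,\qquad\D\phi^x=12W^xa,\qquad H^x=-12W^xb,\qquad k^x=0,\\
\D q=n\,\qi w+\ell\,w,\qquad gk=\mu w,
\end{gathered}
\label{matter}
\end{equation}
with $W^x$ real and $w\in\HH^{n_H}$. The second line solves (\ref{hyp}) because $n\Gamma=-(\mu+\ell)$, and it is general by the count just made. Note that (\ref{matter}) makes both algebraic KSEs hold on the whole of $\W$. Substitution in (\ref{Dp}) and (\ref{F}) gives
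\begin{equation}
\D p=\lambda\,a\,\qi,\qquad\F=3(Gp+\lambda\,b\,\qi),\qquad
\lambda=12W_xW^x+\tfrac1{12}|w|^2 .
\label{key}
\end{equation}
In the rigid case (\ref{matter}) and (\ref{key}) hold with $W^x=w=0$.

In both cases $h_M=0$ by (\ref{hM}). Then (\ref{vs}) gives $h_{Mx}\partial^xp=0$, and so
\begin{equation}
h_M=0,\qquad H_M\equiv a_{M\tilde J}H^{\tilde J}=0 .
\label{notensor}
\end{equation}
The $H_M$ are the combinations that enter the mass term of the tensor equation. Their vanishing fixes $B^M$ algebraically in terms of $F^I$ and the scalars.

\subsubsection{Killing Spinor Identities}

Let $\mathcal E_{\mu\nu}$, $\mathcal E_x$, $\mathcal E_q$ and the two-forms $\mathcal E_M$ be the Einstein, scalar, hyperscalar and tensor equations. Let $\mathcal M_I$ be the covariant Maxwell equations, and put $\mathcal M_{M\mu}=-\frac12\D^\nu\mathcal E_{M\nu\mu}$. Section 3.1.2 of Ref.~\cite{B} shows that every Killing spinor satisfies $\epsilon\,\mathcal E_q=0$ and
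\begin{align}
\big[(\mathcal E_{\mu\nu}-\tfrac{\sqrt3}2g\,\Omega^{MN}h_M\mathcal E_{N\mu\nu})\gamma^\nu
+\tfrac{\sqrt3}2h^{\tilde I}\mathcal M_{\tilde I\mu}\big]\epsilon&=0,\\
\big[\mathcal E_x-h^{\tilde I}_x\mathcal M_{\tilde I}-g\,\Omega^{MN}h_{Mx}\mathcal E_N\big]\epsilon&=0 .
\end{align}
The brackets belong to $M_2(\HH)$, so they vanish if $\K$ spans $S$. Separate their form degrees, and the parts symmetric and antisymmetric in $\mu\nu$, and use (\ref{vs}). Every equation then vanishes separately. Hence \emph{a configuration whose Killing spinors span $S$ over $\HH$ is a solution}.

\subsection{The quaternionic case}

Let $\epsilon$ and $\epsilon z$ be Killing spinors, with $z$ a quaternion-valued function. Eq.~(\ref{grav}) gives $\epsilon\,\D_Xz=X\epsilon\,[p,z]$. Vectors generate $M_2(\HH)$, so they cannot all preserve the line $\epsilon\HH$. Using also (\ref{gaug}), we find
\begin{equation}
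[p,z]=0,\qquad\D z=0,\qquad[\partial_xp,z]=0 .
\label{z}
\end{equation}
Since $N\geq3$, there are two such functions that do not commute. Therefore $p=\partial_xp=0$, which means $gP_I=0$, and also $\F=0$. By (\ref{Dp}) and (\ref{F}), $\J$ vanishes on the real span of $gk$ and the $\D_\mu q$.

At a point, choose $\epsilon_1$ so that $\epsilon_1{\rm Im}\,\HH\subset\K$. Eq.~(\ref{hyp2}) with $y=0$ and $x$ imaginary gives
\begin{equation}
u_+=0,\qquad u_j=e_jv,\qquad v=-\tfrac12\Big(u_0+\sum_{j=1}^3e_ju_j\Big).
\end{equation}
For $v\neq0$ the hyperino equation has exactly three solutions, as in Ref.~\cite{AP}. But $0=\J(u_1,u_2)=|v|^2e_3$, so $v=0$ and only $u_-$ survives.

Write $2\epsilon\epsilon^*=f+V$ for the scalar and vector bilinears. The self-adjoint matrices that annihilate $\epsilon$ are the multiples of $f-V$. Our conditions are therefore
\begin{equation}
gP_I=0,\qquad gk=f\,u,\qquad\D q=-V\,u\qquad\text{for some }u\in\HH^{n_H}.
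\label{famI}
\end{equation}
Conversely, let a configuration with one Killing spinor $\epsilon$ satisfy (\ref{famI}). Then $\F=0$ by (\ref{F}). In the gauge $\mathcal B=0$, the spinor $\epsilon z$ is Killing for every constant $z$. So the quaternionic case has $N=4$.

\subsection{The rigid case}

Here the algebraic KSEs are empty, $\D p=0$ and $\F=3Gp$.

If $p=0$ we may set $\mathcal B=0$. Eq.~(\ref{grav}) is then $\HH$-linear, and $N=8$.

If $p\neq0$, the space $\K$ is invariant under $\qi=p/|p|$. A complex plane that spans $S$ belongs to the complex case, so $N\geq6$. For a unit $\qj\perp\qi$, the intersection $\K\cap\K\qj$ then contains a line $\epsilon\HH$. The curvature of (\ref{grav}) has the form $\epsilon\mapsto R_0\epsilon+R_1\epsilon p$, with $R_0,R_1\in M_2(\HH)$. Using $[T_X,Y]=\frac12X\wedge Y\wedge G-i_XG\wedge Y$, we find
\begin{equation}
R_1=3G(X,Y)-[T_X,Y]+[T_Y,X]=2G(X,Y)-GZ,\qquad Z=X\wedge Y .
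\end{equation}
The curvature annihilates both $\epsilon$ and $\epsilon\qj$, so $R_1\epsilon=0$. Thus $GZ\epsilon\in\mathbb R\epsilon$ for every two-form $Z$. The two-forms are all the anti-self-adjoint matrices, so the spinors $Z\epsilon$ fill the real hyperplane $\{\chi:{\rm Re}\,\epsilon^*\chi=0\}$. A non-zero quaternionic matrix has real rank at least four and cannot map a hyperplane into a line. Hence $G=0$ and $R_1=0$. Now $R_0$ annihilates a spanning set, so it vanishes. Again $N=8$, and the metric is $AdS_5$. This last step is a short proof of the result of Ref.~\cite{preons} for the minimal theory.

For either value of $p$ we have $F^I=\sqrt3h^IG$ and $\D h^I=0$, so $G=d\alpha$ locally. The connection $A^I-\sqrt3h^I\alpha$ is flat and can be gauged away. The scalars are then constant, at a point with $gk=k^x=\partial_xp=0$, and the remaining fields form a maximally supersymmetric solution of the minimal theory.

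\subsection{The complex case}

Write $p=W\qi+W_\perp\qj$, with $\qj\perp\qi$ a unit imaginary quaternion, and put $\qk=\qi\qj$. On $\W$, Eq.~(\ref{grav}) becomes
\begin{equation}
\D_X\epsilon=\A_X\epsilon-W_\perp X\epsilon\,\qj,\qquad\A_X=T_X-WX\Gamma .
\end{equation}
Differentiating $\Gamma\epsilon=\epsilon\qi$, we obtain for all $\epsilon\in\K$
\begin{equation}
\big(\nabla_X\Gamma-[\A_X,\Gamma]\big)\epsilon
=W_\perp\{\Gamma,X\}\epsilon\,\qj+\epsilon\,\D_X\qi .
\label{dGamma}
\end{equation}
Under $\epsilon\to\epsilon\qi$ the left side is linear and the right side is antilinear. Since $\K$ has codimension at most one in $\W$, it contains some $\epsilon\neq0$ together with $\epsilon\qi$. For this spinor both sides vanish:
\begin{equation}
W_\perp\{\Gamma,X\}\epsilon\,\qj=-\epsilon\,\D_X\qi .
\label{anti}
\end{equation}

\paragraph{Case 1: $W_\perp=0$.}
Then $\D\qi=0$, and right multiplication by $\qi$ maps Killing spinors to Killing spinors. So $\K=\W$ and $N=4$. We solve this case in Section 4.

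\paragraph{Case 2: $W_\perp\neq0$.}
First, $\lambda$ cannot vanish on an open set. If it did, the algebraic KSEs would be empty and $p$ would be parallel, so that $\K p=\K$. This would give $\epsilon p\qi=\Gamma\epsilon p=\epsilon\qi p$, contrary to $W_\perp\neq0$.

By (\ref{anti}), $\{\Gamma,X\}\epsilon=\epsilon z_X$ with $z_X\in\mathbb R+\mathbb R\qi$. Take two orthonormal spacelike vectors $X,Y$ orthogonal to $n$ and $\ell$. The matrices $\{\Gamma,X\}=2Xn\ell$ and $2Yn\ell$ anticommute, and both square to $-4\ell^2$. Since $z_X$ and $z_Y$ commute, both vanish. Therefore $\ell\epsilon=0$, $\ell^2=0$, $\mu=1$ and $n\epsilon=\epsilon\qi$. For arbitrary $X$ we now have $z_X=2n(X)+2\ell(X)\qi$, that is,
\begin{equation}
\D\qi=-2W_\perp(n\,\qj+\ell\,\qk).
\end{equation}
In the gauge where $\qi,\qj,\qk$ are constant, this fixes the $\qj$ and $\qk$ components of $\mathcal B$. The equation $\D p=\lambda n\qi$ fixes the $\qi$ component and the derivatives of $W$ and $W_\perp$:
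\begin{equation}
\mathcal B=W_\perp n\,\qk-\ell\,p,\qquad
dW_\perp=2WW_\perp n,\qquad dW=(\lambda-2W_\perp^2)\,n .
\label{conn}
\end{equation}
The curvature of this connection is
\begin{equation}
\F=d(W_\perp n)\,\qk-d\ell\;p+\ell\wedge\D p
=d(W_\perp n)\,\qk-d\ell\;p-\lambda\,b\,\qi .
\end{equation}
Compare it with (\ref{key}). The quaternions $\qi$, $p$ and $\qk$ are independent, so $3\lambda b=-\lambda b$ and $3G=-d\ell$. It follows that $\ell=0$ and $G=0$. By (\ref{matter}), $H^{\tilde I}=0$, and we may set $A^I=0$.

The right side of (\ref{dGamma}) now vanishes for every spinor. Since $\K$ spans $S$,
\[
\nabla_Xn=[\A_X,n]=2W\big(X+n(X)n\big).
\]
So $n=dr$ and $ds^2=e^{2\sigma(r)}ds_4^2-dr^2$, with $\sigma'=-2W$. By (\ref{conn}), $e^\sigma W_\perp$ is constant, and we normalize it to $\frac12$. The gravitino equation reduces to
\begin{equation}
\partial_r\epsilon=\tfrac12\sigma'\epsilon,\qquad
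\nabla^{(4)}_X\epsilon=-W_\perp X\epsilon\,\qj .
\label{ads4}
\end{equation}
Its integrability condition is $(R^{(4)}(X,Y)-W_\perp^2[X,Y])\epsilon=0$. This is $\HH$-linear, so the matrix vanishes and $ds_4^2$ is $AdS_4$ of unit radius. Eq.~(\ref{ads4}) preserves $\W$ and is now integrable, so $N=4$.

We have arrived at
\begin{equation}
\begin{gathered}
ds^2=e^{2\sigma}ds^2_{AdS_4}-dr^2,\qquad A^I=B^M=0,\qquad h_M=0,\\
p=W\qi+\tfrac12e^{-\sigma}\qj,\qquad\partial^xp=W^x\qi,\\
\sigma'=-2W,\qquad\phi^{x\prime}=12W^x,\qquad q'=g\,\qi k,\qquad
\D_r\qi=-e^{-\sigma}\qj ,
\end{gathered}
\label{famII}
\end{equation}
with all scalars functions of $r$. Conversely, these conditions imply (\ref{matter}), (\ref{conn}) and (\ref{ads4}), so they are sufficient. They describe the curved walls of Refs.~\cite{CDL,fake}, where the form of the metric is assumed.

We have now shown that $N\geq3$ implies $N=4$ or $N=8$.

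\section{Solutions with a parallel complex structure}

In this section $p=W\qi$ and $\D\qi=0$, and the Killing spinors are the sections of $\W$ annihilated by $\mathbb D=\D-\A$.

\subsection{The equations for the bilinears}

The bilinears $\xi=2\epsilon\epsilon^*=f+V$ of elements of $\W$ span the space
\begin{equation}
E=\{\xi=\xi^*:\ \Gamma\xi=-\xi\Gamma^*\}=\{f+V:\ a(V)=0,\ i_Vb=fa\}.
\end{equation}
In a basis taken from $\W$ this is the space of complex Hermitian $2\times2$ matrices. Put $\bar\xi=f-V$. The form $\langle\xi,\xi\rangle=-\xi\bar\xi=V^2-f^2$ is Lorentzian on $E$, and $\bar\xi\Gamma=-\Gamma^*\bar\xi$.

Let $\e$ be the real span of the bilinears of Killing spinors. Its elements satisfy $\nabla_X\xi=\A_X\xi+\xi\A_X^*$, so evaluation at any point identifies $\e$ with $E$. By (\ref{cliff}), the scalar and vector parts of this equation are
\begin{equation}
df=i_VG,\qquad\nabla_XV=\tfrac12i_X\Theta(\xi),\qquad
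\Theta(\xi)=-2fG+\tfrac12\{V,G\}-4W\Gamma\xi .
\label{bil}
\end{equation}
The matrix $\Theta(\xi)$ is a two-form, so $V$ is Killing and $dV=\Theta(\xi)$.

Three algebraic identities hold for $\xi,\xi'\in E$ and any two-form $G$. With $Z=2Wb-\frac12G$, they are
\begin{align}
i_V\Theta(\xi)&=-2f\,i_VG+4Wa\,\langle\xi,\xi\rangle,\label{id1}\\
\A_V+\tfrac14\Theta(\xi)+3Wf\Gamma&=Z\bar\xi,\label{id2}\\
Z\bar\xi\xi'+\xi'(Z\bar\xi)^*&=G(V',V)+\tfrac12\big(i_V\Theta(\xi')-i_{V'}\Theta(\xi)\big).\label{id3}
\end{align}
The first uses the vector part of $\Gamma\xi\bar\xi=-\langle\xi,\xi\rangle\Gamma$. In the second, the terms in $G$ add up to $-\frac12G\bar\xi$ and the others to $W(2f\Gamma-\{V,\Gamma\})=2Wb\bar\xi$. The third is the second acting on $\xi'$.

For a Killing vector $i_VdV=-d(V^2)$. So (\ref{id1}) gives $d\langle\xi,\xi\rangle=-4Wa\langle\xi,\xi\rangle$. There is therefore a constant Lorentzian metric $\eta$ on $\e$ with
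\begin{equation}
\langle\xi,\xi'\rangle=e^{2\sigma}\eta(\xi,\xi'),\qquad d\sigma=-2Wa .
\label{sigma}
\end{equation}

Eqs.~(\ref{matter}) and $df=i_VG$ imply
\[
i_VF^I=\sqrt3\,\D(fh^I),\qquad i_V\D\phi^x=0,\qquad i_V\D q=-gfk .
\]
Hence the flow of $V$, combined with the gauge transformation of parameter $-i_VA^I-\sqrt3fh^I$, preserves the vectors and the scalars. By (\ref{notensor}) it also preserves $B^M$. Its action on spinors,
\begin{equation}
\mathcal L_\xi\epsilon=\D_V\epsilon+\tfrac14dV\epsilon+3f\epsilon p,
\end{equation}
therefore commutes with the KSEs. By (\ref{id2}) it equals $\mathbb D_V+Z\bar\xi$ on $\W$.

It follows that $Z\bar\xi$ preserves $\W$ and so commutes with $\Gamma$. Taking $\xi$ invertible we get $\Gamma Z=-Z\Gamma^*$. This says that $c=-\Gamma Z$ is self-adjoint. It belongs to $E$ because $\Gamma c=Z$ is a two-form. Denoting its scalar and vector parts by $c_0$ and $c_1$, we have
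\begin{equation}
G=4Wb-2\Gamma c,\qquad c=c_0+c_1\in E .
\label{Gc}
\end{equation}
The matrix $c\bar\xi$ maps Killing spinors to Killing spinors, so its real trace is constant. Equivalently, $\langle c,\xi\rangle$ is constant for each $\xi\in\e$, and
\begin{equation}
c=e^{-2\sigma}\xi_c\qquad\text{for a fixed }\xi_c\in\e .
\label{xic}
\end{equation}

The action of $\mathcal L_\xi$ on bilinears makes $\e$ a Lie algebra:
\begin{equation}
V(f')+[V,V']_L=\Gamma(c\,\bar\xi\,\xi'-\xi'\,\bar\xi\,c)
=2\star_\eta(\xi_c\wedge\xi\wedge\xi').
\label{alg}
\end{equation}
The last step is the Pauli identity $\sigma^a\bar\sigma^b\sigma^c-\sigma^c\bar\sigma^b\sigma^a=2i\varepsilon^{abcd}\sigma_d$. It defines an orientation of $\e$, which is reversed when that of spacetime is. The metric $\eta$ is invariant and $\xi_c$ is central.

Let $\mathcal G$ be the group whose right-invariant vector fields form $\e$, and let $\theta$ be its left-invariant Maurer--Cartan form. With the metric $\eta(\theta,\theta)$, it is Minkowski space, $\mathbb R\times S^3$, $AdS_3\times\mathbb R$ or the Nappi--Witten plane wave, according as $\xi_c$ is zero, timelike, spacelike or null. The same groups carry rigid supersymmetry in four dimensions \cite{rigid}.

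\subsection{Solving the Killing spinor equations}
\label{converse}

We now prove a converse, to be used twice. Suppose that a configuration satisfies (\ref{matter}) and (\ref{Gc}), with $p=W\qi$ and $\D\qi=0$. Suppose also that $E$ has a basis of sections $f+V$, spanning a space $\e$, such that $V$ is Killing, $df=i_VG$, and (\ref{sigma}), (\ref{xic}) and (\ref{alg}) hold.

Put $\Delta(\xi)=dV-\Theta(\xi)$. By (\ref{id1}) and (\ref{sigma}), $i_{V'}\Delta(\xi)$ is antisymmetric in $\xi,\xi'$. By (\ref{id3}) and (\ref{alg}) it is symmetric. Hence
\begin{equation}
i_{V'}\Delta(\xi)=0\qquad\text{for all }\xi,\xi'\in\e .
\label{Delta}
\end{equation}

Assume now that $\Delta=0$. Then $\e$ consists of parallel sections for $\nabla-\A$. The only matrices $C$ with $C\xi+\xi C^*=0$ on $E$ are the real multiples of $\Gamma$, since in a basis from $\W$ such a matrix is anti-Hermitian and commutes with all complex Hermitian ones. So $\Gamma$ is parallel, $\mathbb D$ preserves $\W$, and its curvature there is $\Phi\,\Gamma$ for a real two-form $\Phi$.

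As before, $\mathcal L_\xi=\mathbb D_V+\Gamma c\bar\xi$ is a symmetry, so $[\mathcal L_\xi,\mathbb D_X]=\mathbb D_{[V,X]_L}$. This gives $\Phi(V,X)=\mathbb D_X(c\bar\xi)$. Taking the real trace,
\begin{equation}
i_V\Phi=-d\langle c,\xi\rangle=0 .
\label{Phi}
\end{equation}
If $\Phi=0$, the four parallel sections of $\W$ are Killing spinors.

\subsection{The case $\mu\neq0$: flows}

Put $\alpha=\ell/\mu$, so that $b=a\wedge\alpha$. The elements of $E$ are the $f+V$ with $n(V)=0$ and $f=-\alpha(V)$. So $\mathcal G$ acts locally freely, with orbits orthogonal to $n$. The invariant form $a$ is closed, say $a=d\rho$, and $\alpha$ is a left-invariant one-form that depends on $\rho$. Eq.~(\ref{sigma}) and the relation $\mu^2-\ell^2=1$ give
\begin{equation}
ds^2=e^{2\sigma}\eta(\theta,\theta)+\alpha\otimes\alpha-\mu^{-2}d\rho^2,\qquad
\mu^2=1+e^{-2\sigma}\eta^{-1}(\alpha,\alpha).
\end{equation}

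The invariance of $\alpha$ gives $i_Vd\alpha=df=i_VG$, hence $G=d\alpha$. Then (\ref{matter}) says that $H^{\tilde I}=\sqrt3\,\D(h^{\tilde I}\alpha)$. The connection $A^I-\sqrt3h^I\alpha$ is therefore flat, and we gauge it away. In this gauge the scalars depend only on $\rho$.

The one-form $c_1+c_0\alpha$ takes the value $\langle c,\xi\rangle$ on $V$, so it equals $\eta(\xi_c,\theta)$. The part of $\Gamma c$ that contains $d\rho$ is $d\rho\wedge(c_1+c_0\alpha)$. Eqs.~(\ref{Gc}), (\ref{sigma}) and (\ref{matter}) now yield
\begin{equation}
\dot\alpha=4W\alpha-2\eta(\xi_c,\theta),\qquad\dot\sigma=-2W,\qquad
\dot\phi^x=12W^x,\qquad\dot q=\mu^{-2}g\,\qi k .
\label{flow}
\end{equation}

Put $U=e^{2\sigma}$ and $dy=-2U\,d\rho$. The first equation then integrates in any model, with an integration constant $v\in\e$. By (\ref{vs}), the next two combine into an equation for $Uh_{\tilde I}$. The result is
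\begin{equation}
\begin{gathered}
ds^2=U\,\eta(\theta,\theta)+\alpha\otimes\alpha-\frac{U\,dy^2}{4(U^3+Q)},\qquad
A^I=\sqrt3h^I\alpha,\qquad B^M=\sqrt3\,d(h^M\alpha),\\
\alpha=U^{-1}\eta(v+y\xi_c,\theta),\qquad Q=\eta(v+y\xi_c,v+y\xi_c),\\
\partial_y(Uh_I)\,\qi=\frac g{\sqrt3}P_I,\qquad h_M=0,\qquad
\partial_yq=-\frac{gU^2}{2(U^3+Q)}\,\qi k,\qquad\D_y\qi=0,
\end{gathered}
\label{famIII}
\end{equation}
with $U>0$ and $U^3+Q>0$. Where $p\neq0$, the last condition follows from the others by (\ref{key}).

Conversely, take any data obeying (\ref{famIII}). Define $\Gamma=d\rho+d\rho\wedge\alpha$, and put $f=-\alpha(V)$ for each right-invariant $V$. Then (\ref{matter}), (\ref{sigma}) and $df=i_VG$ hold, with $G=d\alpha$. Define $c$ by (\ref{xic}). The identification of $\e$ with $E$ is conformal, so (\ref{alg}) holds for one orientation of spacetime, which we choose.

It remains to check (\ref{Gc}). Let $G_c=4Wb-2\Gamma c$. The scalar part of (\ref{id3}), applied to $G_c$, and Eq.~(\ref{alg}) give $df=i_VG_c$ along the orbits. The first equation of (\ref{flow}) gives its $\rho$ component. A two-form annihilated by a hyperplane of vectors is zero, so $G_c=G$. For the same reason (\ref{Delta}) and (\ref{Phi}) give $\Delta=\Phi=0$. There are four Killing spinors.

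\subsection{The case $\mu=0$: fibrations over a surface}

Now $\Gamma=b=X_3\wedge X_4$, with $X_3,X_4$ orthonormal and spacelike. We call their plane horizontal. The vectors $V$ span the orthogonal, vertical, space, and $f$ is independent of $V$ in $E$. By (\ref{key}) and (\ref{sigma}), $W$ and $\sigma$ are constant. We set $\sigma=0$, so that $c=\xi_c$. The orbits are the fibres of a Riemannian submersion onto a surface $\Sigma$ with area form $b$.

Since $V$ is vertical, $dV(X_3,X_4)=-V\cdot[X_3,X_4]_L$. Compare this with (\ref{bil}) and (\ref{Gc}). The coefficient of $f$ gives $c_0=3W$, and then
\begin{equation}
G=-2Wb-2bc_1,\qquad\Theta(\xi)=-2(V\cdot c_1)\,b+b\,(4fc_1-6WV),\qquad
[X_3,X_4]_L^{\rm vert}=2c_1 .
\label{fib}
\end{equation}
The product of $b$ with a vertical vector is a vertical two-form. So $G$ has no mixed components, and the functions $f$ are horizontally constant.

Choose a one-form $\beta$ on $\Sigma$ with $d\beta=-2b$. As $X$ runs over horizontal lifts, the fields $X+\beta(X)c_1$ span an integrable distribution. They commute with $\e$ and annihilate every $f$, so they trivialize the fibration equivariantly. Let $\tau\in\e$ be the element with $f=1$ and $V=0$ at a base point. It generates the isotropy group, and
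\begin{equation}
\eta(\tau,\tau)=-1,\qquad\eta(\tau,\xi_c)=-3W .
\label{tau}
\end{equation}
By (\ref{sigma}), spacetime is locally $(\mathcal G/\exp\mathbb R\tau)\times\Sigma$, with
\begin{equation}
ds^2=\eta(\vartheta,\vartheta)+\alpha\otimes\alpha-ds^2_\Sigma,\qquad
\vartheta=\theta+\xi_c\,\beta,\qquad\alpha=\eta(\tau,\vartheta).
\label{metIV}
\end{equation}

Again $f=-\alpha(V)$, so $G-d\alpha$ is a multiple of $b$. Evaluation on $X_3,X_4$ gives $G=d(\alpha+4W\beta)$. We may therefore write
\begin{equation}
A^I=\sqrt3h^I(\alpha+4W\beta)+\hat A^I,\qquad B^M=\sqrt3h^MG-12h^M_xW^xb,
\label{AIV}
\end{equation}
with $\alpha$ pulled back by a local section of the quotient. By (\ref{matter}), the curvature of $\hat A$ and the covariant derivatives of the scalars are horizontal. In a suitable gauge these fields thus live on $\Sigma$, where they satisfy the vortex system
\begin{equation}
\begin{gathered}
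\hat F^I=-12h^I_xW^xb,\qquad\hat\D\phi^x=0,\qquad\hat\D_3q=\qi\,\hat\D_4q,\qquad\hat\D\qi=0,\\
p=W\qi,\qquad\partial^xp=W^x\qi,\qquad gk=0,\qquad h_M=0 .
\end{gathered}
\label{vortex}
\end{equation}

Conversely, start from (\ref{tau})--(\ref{vortex}) and orient spacetime so that (\ref{alg}) holds. The scalar part of (\ref{id3}) gives $df=i_VG_c$ vertically, and both sides vanish horizontally. Also $G$ and $G_c$ agree on $X_3,X_4$, so $G=G_c$ and Section \ref{converse} applies. The metric (\ref{metIV}) has $[X_3,X_4]_L^{\rm vert}=2c_1$, so $\Delta(X_3,X_4)=0$, and $\Delta=0$ by (\ref{Delta}). By (\ref{Phi}), the only condition left is $\Phi(X_3,X_4)=0$.

To compute this component, let $\nabla'_XY=\nabla_XY-\A_XY-Y\A_X^*$ act on a horizontal lift $Y$. For horizontal $X$, the matrix $\A_X=-\frac12Xbc_1$ is a mixed two-form. Since $b$ is parallel, $\nabla'_X$ is then the Levi-Civita connection of $\Sigma$. Its curvature on $X_3,X_4$ is $-\frac12K_\Sigma[b,Y]$, where $K_\Sigma$ is the Gauss curvature. Along $c_1$, Eq.~(\ref{fib}) gives
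\[
\nabla_{c_1}Y=\tfrac12i_Ydc_1=\tfrac12c_1^2[b,Y],\qquad
\A_{c_1}=-\tfrac12c_1^2\,b-\tfrac32Wbc_1,
\]
so $\nabla'_{c_1}Y=c_1^2[b,Y]$. The vertical part $2c_1$ of $[X_3,X_4]_L$ therefore contributes $-2c_1^2[b,Y]$ to the curvature. Adding the R-symmetry curvature (\ref{key}), we obtain
\[
\Phi(X_3,X_4)=-\tfrac12K_\Sigma-2c_1^2+3(\lambda-2W^2).
\]
Since $c_1^2=\eta(\xi_c,\xi_c)+9W^2$, the last condition is
\begin{equation}
K_\Sigma=72\,W_xW^x+\tfrac12|\hat\D_3q|^2-48W^2-4\eta(\xi_c,\xi_c).
\label{gauss}
\end{equation}

\subsection{Supersymmetric solutions}

We collect the results of Sections 3 and 4.

\medskip\noindent{\bf Theorem.} {\it In $\mathcal N=1$, $d=5$ supergravity with arbitrary vector, tensor and hypermultiplets and arbitrary gauging, the number $N$ of local Killing spinors near a generic point of any configuration is $0$, $1$, $2$, $4$ or $8$.

One has $N=8$ exactly for the maximally supersymmetric solutions of the minimal theory, gauged if $p\neq0$ and ungauged if $p=0$, embedded at a point with $gk=k^x=\partial_xp=0$. Apart from these, $N\geq3$ holds if and only if the configuration is locally gauge equivalent to one of the following, and then $N=4$:
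\begin{enumerate}
\item[\rm I.] a supersymmetric configuration that satisfies (\ref{famI});
\item[\rm II.] an $AdS_4$-sliced wall (\ref{famII});
\item[\rm III.] a flow (\ref{famIII});
\item[\rm IV.] a fibration (\ref{tau})--(\ref{AIV}) that satisfies (\ref{vortex}) and (\ref{gauss}).
\end{enumerate}
The configurations with $N=8$ and those of families {\rm II--IV} solve all the equations of motion and have $h_M=H_M=0$.}
\medskip

In families III and IV the orientation is the one fixed by (\ref{alg}). Family I is cut out of the timelike and null classes of Ref.~\cite{B} by (\ref{famI}), and the independent equations of motion listed there must still be imposed. In the timelike class it consists of the configurations with $gP_I=0$ whose hyperscalars are covariantly constant on the base, which is then hyperk\"ahler.

\section{Examples}

\subsection{All the allowed fractions occur}

The space $AdS_5$ has $N=8$. Any flow with $\lambda\neq0$ has $N=4$, and examples are given below.

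For $N=2$, take the Kaigorodov wave of the minimal gauged theory, which is supersymmetric \cite{CLP}. It has $G=0$ and a parallel $p\neq0$, so $N$ is even and the quaternionic case is excluded. If $\K$ spanned $S$, the last step of Section 3.3 would make the metric $AdS_5$. So $N=2$.

For $N=1$, take the ungauged solutions of Ref.~\cite{BMO} with target $SO(4,1)/SO(4)$ and $q^m=x^m/r^4$, for which $dq$ has rank four. Two Killing spinors independent over $\HH$ would give $u_\pm=u_0=0$ in (\ref{hyp2}), and so rank at most three. A second Killing spinor $\epsilon z$ would, by (\ref{z}), make $\J(dq,dq)$ commute with a non-real $z$. This is impossible when $dq$ is onto. So $N=1$.

\subsection{Known solutions as checks}

For $\xi_c=v=0$, family III gives the flat walls of Ref.~\cite{CDKV}. Eqs.~(\ref{key}) and (\ref{flow}) yield $\ddot\sigma=-2\lambda=-\frac16(|\dot\phi|^2+|\dot q|^2)$. This is the Einstein equation, which checks the constants and signs of Section 2.

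In the minimal gauged theory $U=2Wy$, and the $AdS_5$ radius is $L=1/(2|W|)$. Taking $v$ parallel to a timelike $\xi_c$ gives the supersymmetric Reissner--Nordstr\"om--$AdS$ metric. Taking it parallel to a spacelike $\xi_c$ gives the local $AdS_3\times{}$spindle metric \cite{spindle}. The choice $\xi_c=0$ with $v$ spacelike gives the supersymmetric soliton of Ref.~\cite{AR}.

In the same theory, (\ref{gauss}) reads $K_\Sigma=-4c_1^2-3/L^2$. For $c_1=0$ we get $AdS_3\times H^2$ with radii $2L/3$ and $L/\sqrt3$, as in Ref.~\cite{MN}. For spacelike $c_1$ with $K_\Sigma>0$ we get the near-horizon geometry of Ref.~\cite{GR}.

\subsection{Flows in $SO(4,1)/SO(4)$}

Take the hyperscalar target of Ref.~\cite{B}, with metric $8|dq|^2/(1-|q|^2)^2$, and no vector or tensor multiplets. Let the graviphoton gauge one of the rotations $k_r$ used there. Then
\[
W=\frac{W_0}{1-|q|^2},\qquad W_0=\frac{g}{2\sqrt3},\qquad
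g\,\qi k=12\nabla W,\qquad|\nabla W|^2=\tfrac12W(W-W_0).
\]
The hyperscalars move along a ray and $\partial_yU=2W$. The whole of family III reduces to
\begin{equation}
(U^3+Q)\,\partial_y^2U=-\tfrac32\,U^2\,\partial_yU\,(\partial_yU-2W_0).
\end{equation}
Every solution with $U>0$, $U^3+Q>0$ and $\partial_yU>2W_0>0$ gives a supergravity solution with $N=4$. Here, as in any model, the scalar equations depend on the group $\mathcal G$ and on $v$ only through the quadratic polynomial $Q(y)$.

\section{Conclusions}

We have extended the characterization of Ref.~\cite{B} from the existence of a Killing spinor to the number of them. In the general theory the possible non-zero fractions are $1/8$, $1/4$, $1/2$ and $1$, and every configuration above $1/4$ appears in the list of Section 4.5. This carries the results of Refs.~\cite{preons,GS,GGS} over to hypermultiplets, tensor multiplets and non-Abelian gauge groups, and it disposes of the odd values of $N$ that could not arise there.

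Two consequences are useful in practice. First, wherever some $gP_I$ is non-zero, a configuration with $h_M\neq0$ or $H_M\neq0$ preserves at most a quarter of the supersymmetry. This applies to any tensor hair on a solution that approaches a supersymmetric $AdS_5$ vacuum. Second, the search for half-supersymmetric solutions with non-zero momentum maps reduces, in every model, to ordinary differential equations or to a vortex system on a surface.

We have not put the configurations with exactly two Killing spinors in a normal form. Nor have we studied global regularity, which depends on the model.

\end{document}
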